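\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\mr}{\mathrm}
\newcommand{\hG}{\hat G}
\newcommand{\hH}{\hat H}
\newcommand{\hM}{\hat M}
\newcommand{\hT}{\hat T}
\newcommand{\hZ}{\hat Z}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\tW}{\widetilde W}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SC}{\mathrm{sc}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Wr}{\mathrm{wr}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\fdeg}{fdeg}
\DeclareMathOperator{\vol}{vol}
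\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Supercuspidal representations of depth zero]{Supercuspidal representations of depth zero:\\
Langlands parameters and formal degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field $K$. We construct a
bijection from the depth-zero supercuspidal representations of $G(K)$ to the cuspidal enhanced
L-parameters that are trivial on wild inertia, and we prove the formal degree formula of Hiraga,
Ichino and Ikeda for it. Nothing is assumed about $K$, its residue field or the ramification
of $G$. The bijection respects central characters, Deligne--Lusztig parameters, twisting by
depth-zero characters and the commutator pairings of self-twists.

When $G$ is tamely ramified and the residual characteristic does not divide the order of its Weyl
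group, the bijection and the formula extend to all supercuspidal representations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a non-archimedean local field whose residue field $k$ has cardinality $q$ and
characteristic $p$, and let $G$ be a connected reductive $K$-group. The supercuspidal
representations of $G(K)$ of depth zero are those which come from a cuspidal representation of the
finite reductive quotient of a parahoric subgroup. Feng, Opdam and Solleveld
\cite[Theorems 2 and 3]{FOS} matched them with cuspidal enhanced L-parameters, and proved the formal
degree conjecture of \cite{HII} for them, under two assumptions: the finite representation is
unipotent, and $G$ splits over an unramified extension. We remove both assumptions and put no others
in their place.

Write $\Irr_0(G)_\cusp$ for the set of irreducible depth-zero supercuspidal representations of $G(K)$,
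and $\Phi_0(G)_\cusp$ for the set of classes of cuspidal enhanced L-parameters for $G(K)$ that are
trivial on wild inertia. The other terms below are explained in Section \ref{sec:prelim}.

\begin{thmintro}\label{thm:A}
For every connected reductive $K$-group $G$ there is a bijection
\[
\Irr_0(G)_\cusp \longrightarrow \Phi_0(G)_\cusp, \qquad \pi \mapsto (\lambda_\pi,\rho_\pi),
\]
with the following properties.
\begin{enumerate}
\item It is equivariant for twisting by depth-zero characters, and it preserves the commutator
pairings on the stabilizers.
\item The central character of $\pi$ is the one attached to $\lambda_\pi$.
\item The restriction of $\lambda_\pi$ to inertia is the inertial parameter which Deligne--Lusztig
theory attaches to $\pi$.
\item If $\pi$ is unipotent and $G$ splits over an unramified extension, then $\lambda_\pi$ is the
parameter from \cite{FOS}, up to a weakly unramified twist.
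\item The bijections for all groups with a given adjoint group $G_\ad$ can be chosen together, so
that $\lambda_{\pi'} = {}^L\eta \circ \lambda_\pi$ whenever $\eta : G' \to G$ is a homomorphism over
$G_\ad$ and $\pi'$ is a constituent of $\pi \circ \eta$.
\end{enumerate}
\end{thmintro}

Let $Z(G)_s$ be the maximal split central torus of $G$, let $S_\lambda^\sharp$ be the centralizer of
$\lambda$ in the dual group of $G/Z(G)_s$, and let $\gamma(\lambda)$ be the adjoint $\gamma$-factor at
$0$, for an additive character of order zero.

\begin{thmintro}\label{thm:B}
For every connected reductive $K$-group $G$ and every unitary $\pi \in \Irr_0(G)_\cusp$,
\begin{equation}\label{eq:HII}\tag{HII}
\fdeg(\pi) = \frac{\dim \rho_\pi}{|S^\sharp_{\lambda_\pi}|}\, |\gamma(\lambda_\pi)| .
\end{equation}
\end{thmintro}

Combining these results with Yu's construction, we can drop the condition on the depth.

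\begin{thmintro}\label{thm:C}
Suppose that $G$ splits over a tamely ramified extension and that $p$ does not divide the order of
its absolute Weyl group. Then the bijection of Theorem \ref{thm:A} extends to a bijection from all
irreducible supercuspidal representations of $G(K)$ to all classes of cuspidal enhanced L-parameters.
The extension respects central characters and depth-zero twists, and it satisfies \eqref{eq:HII}
for every unitary supercuspidal representation.
\end{thmintro}

Several cases were known. Solleveld \cite{Sol} treated the unipotent representations of ramified
groups. For tame groups, regular and non-singular supercuspidal representations were parametrized in
\cite{DeRe,Kal1,Kal2}, see also \cite{SoXu1}, and \eqref{eq:HII} was proved for them by Schwein
\cite{Sch} and Ohara \cite{Oha}. For inner forms of unramified groups, Zhu \cite{Zhu} attaches
parameters to depth-zero representations by categorical methods.

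The closest results are those of Fujii and Mishra. For simple adjoint groups that split over an
unramified extension, Fujii \cite{Fuj1} constructed a surjection from $\Phi_0(G)_\cusp$ to
$\Irr_0(G)_\cusp$. He proved bijectivity and \eqref{eq:HII} for a list of types, in some of them only
for odd $p$. Mishra \cite{Mis1,Mis2} obtains bijections for tame supercuspidal representations, and
then for entire Bernstein blocks. The first version of \cite{Mis1} announced the depth-zero bijection
without restrictions on $G$. The present version and \cite{Mis2} assume that $K$ has characteristic
zero, that $G$ is tame and that $p$ is large; in \cite{Mis2} this includes $p>5$ and lower bounds on
the residue field. Formal degrees are not among the announced results of these papers.

Thus Theorem \ref{thm:A} adds small $p$, positive characteristic and wild ramification. The formal
degree formula in Theorems \ref{thm:B} and \ref{thm:C} appears to be new in this generality even for
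split groups and large $p$. For unramified twists, an identity of the kind in Theorem
\ref{thm:A}.(1) was conjectured by Abe and Ohara \cite{AbOh}, who proved it in the non-singular case.

Our bijection depends on choices. We do not prove a uniqueness statement, stability, or equivariance
under outer automorphisms of $G$. For unipotent representations the first and the last of these are
contained in \cite{FOS}.\\

We now describe the proof. The main work concerns one group with connected centre for each absolutely
simple adjoint group, which we call basic. For a basic group the centralizer of an inertial parameter
is dual to a connected unramified group $H$. Both sides of Theorem \ref{thm:A} are then fibred over
the combinatorial data of the unipotent supercuspidal representations of $H$ (Section
\ref{sec:basic}). This use of $H$, and the resulting comparison of formal degrees in Section
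\ref{sec:HII}, follow \cite{Fuj1}.

To pass from basic groups to all groups, one has to match the self-twists on the two sides and the
commutators of their intertwining operators. This is how Hiraga and Saito \cite{HiSa} treat the inner
forms of $SL_n$. We compute these invariants on each side separately. On the $p$-adic side (Sections
\ref{sec:pin} and \ref{sec:padic}) we use pinnings of the affine Dynkin diagram and a theorem from the
proof of the McKay conjecture. Pinnings of parahoric quotients also play a role in
\cite{Fuj1,ArMi}. On the Galois side (Section \ref{sec:Galois}) we construct commuting elements of
the L-group and use a refinement of \cite{FOS} from Section \ref{sec:unip}. That refinement is related
to Fujii's results on disconnected groups \cite{Fuj2}.

On both sides the answer depends on a uniformizer, and all uniformizers occur equally often. This gives
the bijection for basic groups in Section \ref{sec:proofbasic}. Section \ref{sec:red} deduces Theorem
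\ref{thm:A}, and the last two sections prove Theorems \ref{thm:B} and \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

Let $W_K \supset I \supset P$ be the Weil group, the inertia group and the wild inertia group of $K$.
We write $\sigma$ for the arithmetic Frobenius of the maximal unramified extension $K_\nr$, and
$\Frob \in W_K$ for a geometric Frobenius element. In class field theory $\Frob$ corresponds to a
uniformizer. If $W_K/P$ acts through a finite quotient on a complex torus $\mc T$, then
\begin{equation}\label{eq:H2}
H^2(W_K/P,\mc T)=0 .
\end{equation}
Indeed, this is the cokernel of $\Frob-1$ on the divisible group $H^1(I/P,\mc T)$, where some power of
$\Frob$ acts as a nontrivial power of $q$.

\subsection*{Representations}
A vertex $x$ of the reduced building has a stabilizer $G(K)_x$, a parahoric subgroup $G(K)_{x,0}$ and a
reductive quotient $\ms G_x(k)=G(K)_{x,0}/G(K)_{x,0+}$. Consider pairs $(x,\tilde\tau)$, where
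$\tilde\tau$ is an irreducible representation of $G(K)_x/G(K)_{x,0+}$ whose restriction to $\ms G_x(k)$
is cuspidal. Compact induction is a bijection from the conjugacy classes of such pairs to
$\Irr_0(G)_\cusp$, and $\tilde\tau$ is recovered as the space of $G(K)_{x,0+}$-fixed vectors
\cite{MoPr,Mor}.

A constituent of $\tilde\tau|_{\ms G_x(k)}$ occurs in a Deligne--Lusztig character
$R_{\ms S}(\vartheta)$. Lift $\ms S$ to a maximally unramified maximal torus $S$ of $G$, extend
$\vartheta$ to $S(K)$, and restrict the parameter of this character to $I$. The resulting
$\hG$-conjugacy class of homomorphisms $I \to {}^LG$ is the \emph{inertial parameter} of the representation.

\subsection*{Parameters}
Let $\hG_\SC$ be the simply connected cover of the derived group of $\hG$, and let $\hZ$ be its centre.
For a discrete L-parameter $\lambda : W_K\times SL_2(\C)\to{}^LG$, let $S_\lambda$ be its centralizer in
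$\hG$. Let $\mc A_\lambda\subset \hG_\SC$ be the preimage of the image of $S_\lambda$ in $\hG_\ad$.
As in \cite[\S 1]{FOS}, we fix a character $\zeta$ of $\hZ$ whose restriction to $\hZ^{W_K}$ is the
Kottwitz invariant of the inner form $G$. An enhancement of $\lambda$ is a $\rho\in\Irr(\mc A_\lambda)$
on which $\hZ$ acts by $\zeta$. It is cuspidal if it defines cuspidal local systems on the unipotent
class of $\lambda$ in $Z_{\hG_\SC}(\lambda(W_K))^\circ$, see \cite{AMS}.

We say that $\lambda$ has depth zero if, after conjugation, $\lambda(w)=(1,w)$ for $w\in P$. The group
of depth-zero characters is
\[
X(G)=H^1(W_K/P,Z(\hG)^P)\subset H^1(W_K,Z(\hG)).
\]
Its elements define characters of $G(K)$, and it acts on $\Irr_0(G)_\cusp$ and on $\Phi_0(G)_\cusp$. For
any torus $S$, the group $X(S)$ consists of the characters of $S(K)/S(K)_{0+}$ \cite{SoXu2}. Central
characters of parameters are defined as in \cite[\S 10.1]{Bor}.

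\subsection*{Commutator pairings}
If $\chi\in X(G)$ fixes $\pi$, there is an operator $T_\chi$, unique up to a scalar, with
$T_\chi\pi(g)T_\chi^{-1}=\chi(g)\pi(g)$.

By a \emph{bundle} on a set we mean a family of finite-dimensional vector spaces indexed by that set. In
an equivariant bundle, stabilizers are required to act algebraically. A class of enhanced discrete
parameters is the same as an irreducible $\hG_\SC$-equivariant bundle, with central character $\zeta$, on
the set of discrete parameters modulo $B^1(W_K,Z(\hG))$. If $\chi$ fixes $(\lambda,\rho)$, then
multiplication by $\chi$ lifts to a map $\Theta_\chi$ of this bundle which commutes with $\hG_\SC$.

We define alternating pairings on the two stabilizers by
\[
T_{\chi_1}T_{\chi_2}=\langle\chi_1,\chi_2\rangle\,T_{\chi_2}T_{\chi_1},\qquad
\Theta_{\chi_2}\Theta_{\chi_1}=\langle\chi_1,\chi_2\rangle\,\Theta_{\chi_1}\Theta_{\chi_2}.
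\]
To express the second one without bundles, choose $g_i\in\hG_\SC$ and cocycles representing $\chi_i$
such that $g_i\lambda g_i^{-1}=\chi_i\lambda$. Choose operators $T_i$ with
$T_i\rho(a)T_i^{-1}=\rho(g_iag_i^{-1})$. Then
\begin{equation}\label{eq:pair}
\rho([g_1,g_2])=\langle\chi_1,\chi_2\rangle\,[T_1,T_2].
\end{equation}

\subsection*{Formal degrees}
We use the Haar measure of \cite{HII}, in the form \cite[(A.25)]{FOS}. Let $\mr{sw}(\hg)$ be the Swan
conductor of the pinned action of $W_K$ on $\hg=\mr{Lie}\,\hG$. By \cite[(4.11)]{Gro},
\begin{equation}\label{eq:vol}
\vol(G(K)_{x,0})=|\ms G_x(k)|\;q^{-(\dim G+\mr{sw}(\hg)+\dim\ms G_x)/2}.
\end{equation}
We extend $\fdeg$ to non-unitary representations by invariance under unramified twists. Following
\cite{GrRe}, we compare with the Steinberg representation and put
\[
\deg\pi=\frac{\fdeg\pi}{\fdeg\mr{St}},\qquad
\deg(\lambda,\rho)=\frac{\dim\rho}{[\mc A_\lambda:\hZ]}\,
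\Big|\frac{\gamma(\lambda)}{\gamma(\lambda_{\mr{St}})}\Big| .
\]
The quotient of $\gamma$-factors depends only on the image of $\lambda$ in $\hG_\ad\rtimes W_K$.

\begin{lemma}\label{lem:deg}
\begin{enumerate}
\item The formula \eqref{eq:HII} for $\pi$ and $(\lambda,\rho)$ is equivalent to
$\deg\pi=\deg(\lambda,\rho)$.
\item Let $G'\to G$ induce an isomorphism of adjoint groups. If the pullback of $\pi$ to $G'(K)$ has
length $\ell$, then each constituent $\pi'$ satisfies $\deg\pi'=\ell^{-1}\deg\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The formula holds for $\mr{St}$, see \cite[\S 3.3]{HII} and \cite[Theorem 1]{Sol}. Moreover
$|S_\lambda^\sharp|=[\mc A_\lambda:\hZ]\,|S^\sharp_{\lambda_{\mr{St}}}|$.

(2) The constituents are conjugate under $G(K)$, so they have the same formal degree. Let $B$ be a smooth
operator of finite rank on $\pi$. By Schur orthogonality, the integral of $\pi(g)B\pi(g)^{-1}$ over
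$G'(K)$ modulo its split centre is an element of $\mr{End}_{G'(K)}(\pi)$ with reduced trace
$\mr{tr}(B)/\fdeg\pi'$. Averaging over the compact quotient of $G(K)$ by $G'(K)$ and the centre turns
it into the scalar $\mr{tr}(B)/(\ell\fdeg\pi')$. Hence $\fdeg\pi=c\,\ell\fdeg\pi'$ with $c$ independent
of $\pi$. The Steinberg representation has $\ell=1$.
\end{proof}

\section{Unipotent parameters and diagram automorphisms}\label{sec:unip}

In this section $\hH$ is a pinned complex connected reductive group, with a pinned automorphism $\sigma$
of finite order, and $H$ is the dual unramified $K$-group. Put $Z=Z(\hH)$ and $\Omega_H=X^*(Z)$. Let
$\mc E$ be the group of pinned automorphisms of $\hH$ that commute with $\sigma$. Then
$\Omega_H\rtimes\mc E$ acts on the affine Dynkin diagram of $H$.

Let $\mc D_H$ be the set of triples $d=(\beta,J,u)$ such that:
\begin{itemize}
\item $\beta\in\Omega_H$;
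\item $J$ is maximal among the $\beta\sigma$-stable subsets of the affine diagram that contain none of
its connected components;
\item $u$ is a cuspidal unipotent character of the corresponding parahoric quotient $\ms H_J(k)$ of the
inner form $H_\beta$.
\end{itemize}
The group $\Omega_H\rtimes\mc E$ acts on $\mc D_H$, conjugating $\beta\sigma$. Let $\Gamma_d$ be the
stabilizer of $d$, and put $\Omega_{H,d}=\Gamma_d\cap\Omega_H$. Cuspidal unipotent characters of
$k$-simple groups are fixed by all $k$-automorphisms, so $\beta\sigma\in\Gamma_d$.

Let $\mc Y$ be the set of discrete unramified parameters for $H$. We write them as
$\lambda=(y,\varphi)$, with $y=\lambda(\Frob)\in\hH\sigma^{-1}$ and $\varphi=\lambda|_{SL_2(\C)}$. The
group $Z\times\hH$ acts on $\mc Y$, the first factor by translating $y$ and the second by conjugation.
The stabilizer of $\lambda$ is isomorphic to
\[
C_\lambda=\{g\in\hH : g\lambda g^{-1}=c(g)\lambda\text{ for some }c(g)\in Z\},
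\]
and $c:C_\lambda\to Z$ is a homomorphism with kernel $S_\lambda$. An irreducible $Z\times\hH$-bundle
$\mc F$ on $\mc Y$ amounts to a parameter $\lambda$ and an irreducible representation $\rho_0$ of
$C_\lambda$. We call the character by which $Z\subset C_\lambda$ acts the \emph{weight} of $\mc F$, and
we write $\Theta_z$ for the action of $(z,1)$. Cuspidality is defined as in Section \ref{sec:prelim}. If
$\hH$ is simply connected, these bundles are the enhanced parameters for the inner forms of $H_\SC$.

For $\gamma=\omega\epsilon\in\Omega_H\rtimes\mc E$, a \emph{$\gamma$-map} between two such bundles is a
fibrewise linear bijection $U$ which covers $\epsilon$ and satisfies
\begin{equation}\label{eq:gmap}
Uh=\epsilon(h)U\quad(h\in\hH),\qquad U\Theta_z=\omega(\epsilon z)\,\Theta_{\epsilon z}U\quad(z\in Z).
\end{equation}
Each $\mc F$ has a $\gamma$-map to a bundle $\gamma\mc F$ that is unique up to isomorphism. If $\mc F$
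has weight $\beta$, then $\gamma\mc F$ has weight $\epsilon\beta+(1-\sigma)\omega$.

\begin{thm}\label{thm:unip}
The irreducible cuspidal $Z\times\hH$-bundles on $\mc Y$ can be labelled bijectively as $\mc F_d$ with
$d=(\beta,J,u)\in\mc D_H$, in such a way that:
\begin{enumerate}
\item $\mc F_d$ has weight $\beta$, and $\gamma\mc F_d\cong\mc F_{\gamma d}$ for all
$\gamma\in\Omega_H\rtimes\mc E$;
\item $\Gamma_d$ acts on $\mc F_d$, each $\gamma$ by a $\gamma$-map $U_\gamma$;
\item on each simple factor, the induced bijection between $\Omega_H$-orbits is that of \cite{FOS}.
\end{enumerate}
\end{thm}
\begin{proof}
The pairs $(\gamma,U)$, where $U$ is a $\gamma$-map from $\mc F$ to itself, form a central extension by
$\C^\times$ of the stabilizer $\Gamma_{\mc F}$. Part (2) asks that it splits.

Let $\mc F$ have weight $\beta$. If $y=h\sigma^{-1}$, then $\sigma(h)$ conjugates $\lambda$ to
$\sigma\lambda$. Let $U^0$ act on the fibre at $\lambda$ as $\sigma(h)$. Since $z\in Z\subset\hH$ acts as
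$\beta(z)\Theta_{z\sigma^{-1}(z)^{-1}}$, the map $U^0$ is a $\beta\sigma$-map. By the first equation in
\eqref{eq:gmap} it commutes with every $\gamma$-map. Therefore:
\begin{itemize}
\item[($*$)] $\beta\sigma\in\Gamma_{\mc F}$, and a splitting over a subgroup $\Gamma'$ of
$\Gamma_{\mc F}$ extends to $\Gamma'\langle\beta\sigma\rangle$.
\end{itemize}

\emph{Reduction to simple groups.} The group $C_\lambda$ is generated by $Z$ and the image of its
analogue for $\hH_\SC$. So a bundle for $\hH$ is a bundle for $\hH_\SC$ together with a lift of its weight
to $\Omega_H$. Triples have the same description, and $\gamma$-maps between bundles of the appropriate
weights correspond bijectively. Thus we may assume that $\hH$ is simply connected.

Suppose the theorem is known when $\sigma$ permutes the simple factors transitively. In general, use the
same labelling on isomorphic $\sigma$-orbits of factors and take tensor products. After conjugation,
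$\Gamma_d$ is a product of wreath products $\Gamma_{d_i}\wr S_{n_i}$, and these act on the tensor powers
of the $\mc F_{d_i}$.

Now let $\sigma$ permute $m$ factors transitively, the first one being $\hH_1$. Acting by $\Omega_H$, we
can concentrate $\beta$ on that factor. Send $(y,\varphi)$ to the first component of $(y^m,\varphi)$. By
Shapiro's lemma, pullback along this map identifies the bundles of weight $\beta$ for
$(\hH_1,\sigma^m)$ and for $(\hH,\sigma)$. The triples with first entry $\beta$ are identified too. The
centralizer of $\beta\sigma$ in $\Omega_H\rtimes\mc E$ is generated by $\beta\sigma$ and the subgroup that
preserves each factor. That subgroup projects isomorphically to the analogous centralizer for $\hH_1$,
compatibly with $\gamma$-maps. By ($*$) we may assume that $\hH$ is simple.

\emph{Simple groups.} We use \cite[Theorem 2.2, Lemmas 13.3 and 13.5]{FOS}. These give an
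$\mc E$-equivariant bijection between the $\Omega_H$-orbits of triples and of cuspidal bundles.
Corresponding orbits involve the same weights and have the same stabilizer in $\Omega_H$. They also show
that $\rho_0|_{S_\lambda}$ is multiplicity free, so that the extension splits over $\Omega_{H,d}$.

Let $\mc F$ have weight $\beta$ and lie in the orbit matched with $d$. Then $\Gamma_{\mc F}$ and
$\Gamma_d$ have the same intersection with $\Omega_H$ and the same image $\mc E_d$ in $\mc E$. We must
choose $\mc F$ so that the two groups coincide, and split the extension. If
$\mc E_d=\langle\sigma\rangle$, both tasks are accomplished by ($*$).

Otherwise $\sigma=1$ and $\mc E_d\neq1$. By \cite[\S\S 3, 7, 9]{FOS}, the type is then $E_6$, or $D_n$
with $n$ even. In type $D_n$ let $\tau$ be the standard diagram involution and $\eta$ the nonzero
$\tau$-fixed element of $\Omega_H\cong(\Z/2)^2$. There are two cases.

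Suppose that the type is $E_6$, or that $\Omega_{H,d}=0$; this includes type $D_4$. Then
$H^1(\mc E_d,\Omega_H/\Omega_{H,d})=0$, so $\Gamma_{\mc F}$ and $\Gamma_d$ are conjugate under
$\Omega_H$. The group $\Gamma_d$ embeds in $S_3$, so $H^2(\Gamma_d,\C^\times)=0$.

In the remaining case $\hH=\mr{Spin}_{2n}$, $\eta\in\Omega_{H,d}$, $\beta\in\{0,\eta\}$ and
$\Gamma_d=\Omega_{H,d}\rtimes\langle\tau\rangle$. By \cite[\S 7]{FOS} we may assume that $y$ maps to
$I_{2a}\oplus-I_{2a'}\in SO_{2n}$ with $a>a'$, and that $\varphi$ has distinct odd Jordan blocks on each
eigenspace. As $a\neq a'$, the image of $C_\lambda$ lies in the centralizer of $\lambda$ in $O_{2n}$,
which is abelian.

Let $r\in\mr{Pin}_{2n}$ lift the element that is $-1$ on one block of the first eigenspace and $1$
elsewhere. Conjugation by $r$ equals $\Ad(h)\tau$ for some $h\in\hH$. It fixes $\lambda$, and it moves
elements of $C_\lambda$ only by the kernel of $\mr{Spin}_{2n}\to SO_{2n}$, on which $\beta$ is trivial.
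Hence $\mc F$ has a $\tau$-map $U$ to itself such that $hU$ is the identity on the fibre at $\lambda$.
It follows that $\Gamma_{\mc F}=\Gamma_d$ and that $U$ commutes with the $\eta$-maps. The group $\Gamma_d$
is $(\Z/2)^2$, or dihedral of order $8$ with centre $\langle\eta\rangle$. In both cases the unique
nontrivial class in $H^2(\Gamma_d,\C^\times)$ makes the lifts of $\tau$ and $\eta$ anticommute. So our
extension splits.
\end{proof}

An irreducible $\hH$-bundle on $\mc Y$ is a class of pairs $(\lambda,\rho)$ with
$\rho\in\Irr(S_\lambda)$. Let $\Omega_{H,d}^\perp\subset Z$ be the annihilator of $\Omega_{H,d}$.

\begin{cor}\label{cor:unip}
Every irreducible cuspidal $\hH$-bundle occurs in $\mc F_d$ for exactly one $\Omega_H$-orbit of $d$.
Let $V_d\subset\mc F_d$ be the part fixed by all $U_\omega$ with $\omega\in\Omega_{H,d}$.
\begin{enumerate}
\item The irreducible $\hH$-bundles in $\mc F_d$ are the translates $zV_d$ with $z\in Z$. We have
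$zV_d\cong V_d$ if and only if $z\in\Omega_{H,d}^\perp$.
\item $V_d$ is preserved by the $\Theta_z$ with $z\in\Omega_{H,d}^\perp$. The $U_\gamma$ define an action
on $V_d$ of $\Gamma_d/\Omega_{H,d}\subset\mc E$.
\item The formula \eqref{eq:HII} holds for $zV_d$ and any supercuspidal representation $\pi_d$ of
$H_\beta(K)$ that contains $(J,u)$.
\end{enumerate}
\end{cor}
\begin{proof}
The first claim is Clifford theory for $S_\lambda\subset C_\lambda$, because every algebraic character of
$c(C_\lambda)$ comes from $\Omega_H$. For the same reason $\mr{End}_{S_\lambda}(\rho_0)$ is spanned by the
commuting operators $U_\omega$. So their joint eigenspaces are irreducible, pairwise inequivalent and
permuted transitively by $C_\lambda$. By \eqref{eq:gmap}, $\Theta_z$ multiplies the eigencharacter by
$z|_{\Omega_{H,d}}$. Also $\Omega_{H,d}^\perp\subset c(C_\lambda)$, since the annihilator of
$c(C_\lambda)$ fixes $\mc F_d$. This gives (1) and (2).

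Write $zV_d=(\lambda,\rho)$. We have
\[
\dim\rho_0=[c(C_\lambda):\Omega_{H,d}^\perp]\dim\rho,\qquad
[C_\lambda:Z]=[S_\lambda:Z^\sigma]\,[c(C_\lambda):c(Z)].
\]
Put $\ell=[\Omega_{H,d}^\perp:c(Z)]=[\Omega_H^\sigma:\Omega_{H,d}]$. Then $\deg(\lambda,\rho)$ is $\ell$
times the degree of the enhanced parameter for the simply connected cover defined by $\mc F_d$. The
pullback of $\pi_d$ to that cover has length $\ell$. Now (3) follows from Lemma \ref{lem:deg} and
\cite[Theorem 3]{FOS}.
\end{proof}

\section{Statement of main theorem for basic groups}\label{sec:basic}

Let $G_\ad$ be an adjoint $K$-group with simply connected cover $G_\SC$. Let $T_\SC$ be a maximal torus in
a Borel subgroup of the quasi-split form of $G_\SC$. We call $(G_\SC\times T_\SC)/Z(G_\SC)$ the
\emph{standard cover} of $G_\ad$. A group is \emph{basic} if it is the standard cover of an absolutely
simple group. Until the end of Section \ref{sec:proofbasic}, $G$ is basic.

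Let $G^*$ be the quasi-split form of $G$. Its minimal Levi subgroup $T\cong T_\SC\times T_\ad$, the centre
$Z(G)\cong T_\SC$ and the quotient $D=G/G_\SC\cong T_\ad$ are induced tori. So every subgroup of $W_K$ has
connected fixed points on their duals. The derived group of $\hG$ is $\hG_\SC$, and $Z(\hG)=\hat D$.

It follows that $S_\lambda=Z(\hG)^{W_K}Z_{\hG_\SC}(\lambda)$ and
$\mc A_\lambda=\hZ\,Z_{\hG_\SC}(\lambda)$. Extend $\zeta$ to an algebraic character of $Z(\hG)$, and let
$b\in\Omega:=X^*(Z(\hG)^I)$ be its restriction. Enhancements are then the same as irreducible
representations of $S_\lambda$ on which $Z(\hG)^{W_K}$ acts by $b$. We regard them as $\hG$-bundles on the
set of parameters. By \eqref{eq:pair} this does not change the commutator pairings.

Write $X=X(G)$. Let $X_\Wr=\Irr(\Omega^\sigma)$ be the subgroup of weakly unramified characters, and let
$X^\circ=H^1(W_K/P,\hZ^P)$ be the subgroup of characters trivial on $Z(G)(K)$.

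In the reduced apartment of $T$ over $K_\nr$ we fix a $\sigma$-stable alcove $C$, with simple affine roots
$\Delta$. As origin we take a $\sigma$-fixed special vertex of $C$. For ramified groups of type
${}^2A_{2n}$ we take the one where the reductive quotient of $G_\SC$ is $SO_{2n+1}$. The Iwahori--Weyl
group is
\[
\tW=X^*(\hT^I)\rtimes W_0=W_{\mr{af}}\rtimes\Omega ,
\]
where $W_0$ is the $I$-fixed part of the absolute Weyl group. We identify $G(K_\nr)$ with $G^*(K_\nr)$ so
that its Frobenius map is $F=\Ad(\dot b)\sigma$, where $\dot b$ represents $b\in\tW$.

Let $\ms T$ be the reductive quotient of the Iwahori subgroup, so that $X_*(\ms T)=X^*(\hT)^I$. Put
\[
\mc S=H^1(I/P,\hT^P)=\mr{Hom}\big(X_*(\ms T),\Irr(I/P)\big).
\]
This is the dual torus of Deligne--Lusztig theory: for $y\in\tW\sigma$, the Langlands correspondence for
tori identifies $\mc S^y$ with $\Irr(\ms T^y)$. The restriction to $I$ of a depth-zero parameter is
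conjugate to a cocycle in $\hT^P$ \cite[7.5]{Ste}, whose class in $\mc S$ is unique up to $W_0$. We use
the same letter $s$ for an element of $\mc S$ and for a homomorphism $I\to{}^LG$ that represents it.

\begin{lemma}\label{lem:roots}
Let $s\in\mc S$, and let $\hH$ be the centralizer of $s(I)$ in $\hG$.
\begin{enumerate}
\item $\hH$ is connected, with maximal torus $\hT^I$. Its Weyl group is the stabilizer of $s$ in $W_0$.
\item An affine root $\psi$, with coroot $\psi^\vee\in X_*(\ms T)$, satisfies $\psi^\vee(s)=1$ if and only
if its reflection lies in $\Z R(\hH)\rtimes W(\hH)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $s(I)$ acts on $\hG_\SC$ through a cyclic group, unless $p=3$ and $I$ acts on $D_4$ through
$S_3$. In that case it acts through a cyclic group on $\hG_\SC^P=G_2$. So $\hH\cap\hG_\SC$ is connected
by \cite[8.1]{Ste}. The quotient of $\hH$ by this group is the torus $(\hG/\hG_\SC)^I$. The last
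claim holds because the elements of $W_0$ have $I$-fixed representatives.

(2) Let $\alpha$ be a root of $\hG$, with stabilizer $I_\alpha$, orbit sum $N\alpha$ and restriction
$\bar\alpha$ to $\hT^I$. Then $\bar\alpha\in R(\hH)$ if and only if $s(I_\alpha)$ acts trivially on
$\hg_\alpha$. The tame character of $I_\alpha$ obtained by applying $\alpha$ to the cocycle $s$ is trivial
if and only if its corestriction $N\alpha(s)$ is trivial.

Suppose that the rank one subgroup over $K_\nr$ in the direction of $\alpha$ is a Weil restriction of
$SL_2$. The pinned action of $I_\alpha$ on $\hg_\alpha$ is then trivial. The affine reflections in this
direction are $(j\bar\alpha,r_{\bar\alpha})$ with $j\in\Z$, and all have coroot $N\alpha$. The claim
follows.

Otherwise the rank one subgroup is a ramified $SU_3$, with absolute coroots $\alpha$, $\alpha'$ and
$N\alpha=\alpha+\alpha'$. The reflection $(j\bar\alpha,r_{\bar\alpha})$ has coroot $2N\alpha$ for even $j$
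and $N\alpha$ for odd $j$ \cite[1.15 and 3.5]{Tit}. The pinned action on $\hg_{N\alpha}$ is by the
quadratic character of the splitting field. So $\bar\alpha\in R(\hH)$ if and only if $N\alpha(s)=1$, and
$2\bar\alpha\in R(\hH)$ if and only if $N\alpha(s)$ has order two. This proves the claim, also for $p=2$,
where the second alternative never occurs.
\end{proof}

For a point $x$ of the apartment, let $W_x\subset W_{\mr{af}}$ be its stabilizer. Let $W_{x,s}$ be
generated by the reflections in the affine roots $\psi$ with $\psi(x)=0$ and $\psi^\vee(s)=1$. A
\emph{datum} is a quadruple $d=(s,x,Y,u)$ such that:
\begin{itemize}
\item $Y\subset\tW\sigma$ is a coset of $W_{x,s}$ which fixes $s$ and has $x$ as its only common fixed
point;
\item $u$ is a cuspidal unipotent character of a finite reductive group with Weyl group $W_{x,s}$ and
Frobenius action $Y$.
\end{itemize}
These characters and their degrees depend only on $(W_{x,s},Y)$. The group $\tW$ acts on data by
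conjugation, and $X$ acts by multiplying $s$. Let $\mc D$ be the set of data for which $Y$ and $b\sigma$
have the same class in $\Omega_\sigma$.

Fix $s$ with $\sigma$-stable $W_0$-orbit. Let $\sigma_H\in W_0\sigma$ be the element which fixes $s$ and a
positive system of $R(\hH)$. It defines an unramified group $H$. By Lemma \ref{lem:roots}, the stabilizer
of $s$ in $\tW$ is the Iwahori--Weyl group of $H$, and $W_{x,s}$ is the stabilizer of $x$ in its affine
Weyl group. Given a datum, move $x$ into the closed alcove of $H$. Let $J$ be the set of walls through
$x$, and let $\beta\sigma_H$ be the element of $Y$ which preserves that alcove.

The condition on fixed points says that $J$ is maximal and that $s$ is \emph{elliptic}, meaning that
$Z(\hH)^{\sigma_H}/Z(\hG)^{W_K}$ is finite. Thus, for elliptic $s$, the $\tW$-orbits of data with first
entry in $W_0s$ are the $\Omega_H$-orbits in $\mc D_H$. We write $d$ for the triple as well. The
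stabilizer of $d$ in $\tW$ is an extension of $\Omega_{H,d}$ by $W_{x,s}$. Put
\[
\Omega_d=\mr{im}(\Omega_{H,d}\to\Omega),\qquad n_d=|\ker(\Omega_{H,d}\to\Omega)| ,
\]
and let $\Omega_d^\perp\subset X_\Wr$ be the annihilator of $\Omega_d$.

\subsection*{The $p$-adic side}
Every $\tW$-orbit in $\mc D$ contains a datum with $x\in\overline C$ and $Y\subset W_xb\sigma$. It is
unique up to $\Omega^\sigma W_x$, and $x$ is a vertex of the building of $G(K)$. By Jordan decomposition
\cite[Proposition 5.1]{Lus}, \cite[Theorem 3.2.22]{GeMa}, the $W_x$-orbits of such data index the
$\ms G_{x,\ad}(k)$-orbits of cuspidal characters of $\ms G_x(k)$. The orbit $\mc O_d$ has $n_d$ elements
$\tau$, of degree
\begin{equation}\label{eq:degtau}
\tau(1)=\frac{|\ms G_x(k)|_{p'}}{|\ms H_J(k)|_{p'}}\cdot\frac{u(1)}{n_d}.
\end{equation}
This indexing commutes with $k$-automorphisms and with twisting by $X$. That follows from
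\cite[Theorem 7.1]{DiMi} and \cite[Theorem 3.1]{CaSp}, applied to a regular embedding. In particular the
stabilizer of $\mc O_d$ in $G(K)_x/G(K)_{x,0}$ is $\Omega_d$. We obtain an $X$-equivariant map
$\Irr_0(G)_\cusp\to\mc D/\tW$. Let $\Irr_d$ be its fibre over the orbit of $d$.

\subsection*{The Galois side}
Fix a pinning of $\hH$. Choose $f\in\hG\,\Frob$ which extends $s$ to a homomorphism on $W_K$ and preserves
the pinning. It is unique up to $Z(\hH)$, and it acts on $\hH$ as $\sigma_H^{-1}$. A parameter $\lambda$
with $\lambda|_I=s$ has $\lambda(\Frob)=hf$ with $h\in\hH$. So it is the same as an unramified parameter
$\lambda_H$ for $H$. The centralizers of $\lambda$ and $\lambda_H$ coincide, and so do those of their
restrictions to $W_K$.

Hence the elements of $\Phi_0(G)_\cusp$ over $s$ exist only for elliptic $s$. They are then the irreducible
cuspidal $\hH$-bundles on $\mc Y$ on which $Z(\hG)^{W_K}$ acts by $b$. Corollary \ref{cor:unip} gives a map
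$\Phi_0(G)_\cusp\to\mc D/\tW$. It is independent of the choices and $X$-equivariant, by Theorem
\ref{thm:unip}.(1). Let $\Phi_d$ be its fibre. Corollary \ref{cor:unip}.(1) shows:
\begin{equation}\label{eq:count}
\Phi_d\text{ consists of $n_d$ orbits under $X_\Wr$, each with stabilizer }\Omega_d^\perp .
\end{equation}

\begin{thm}\label{thm:basic}
For a basic group $G$ there is an $X$-equivariant bijection $\Irr_0(G)_\cusp\to\Phi_0(G)_\cusp$ which
maps each $\Irr_d$ onto $\Phi_d$ and preserves commutator pairings and central characters.
\end{thm}

\section{Affine pinnings}\label{sec:pin}

We call $G$ \emph{ordinary} if it splits over $K_\nr$, or if $p\neq2$ and $G^*$ is ramified of type
${}^2A_{2n-1}$ or ${}^2D_n$. In Sections \ref{sec:pin}--\ref{sec:Galois} we assume that $G$ is ordinary.
Let $L=K$ in the first case, and let $L$ be the quadratic splitting field of $G^*$ in the second. Let
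$\varpi$ be a uniformizer of $L$. Only its class modulo principal units will matter, and these classes
form a $k^\times$-torsor. When $L\neq K$ we may therefore assume $\bar\varpi=-\varpi$.

We define a subgroup $X_\varpi\subset X^\circ$. If $L=K$, it is the annihilator of the elements
$\mu(\varpi)$ with $\mu\in X_*(T)^\sigma$. If $L\neq K$, it is the annihilator of
$t_\varpi=N_{L/K}(\mu_0(\varpi))$. Here $\mu_0\in X_*(T)$ lifts the first fundamental coweight in type $A$,
and a half-spin coweight in type $D$. We have
\begin{equation}\label{eq:split}
X^\circ=(X^\circ\cap X_\Wr)\times X_\varpi .
\end{equation}
For $L=K$ this is clear. For $L\neq K$ the first factor has order two, and the next proof shows that
$\chi(t_\varpi)=\pm1$ for all $\chi\in X^\circ$.

An \emph{affine pinning} is a family $\mathbf e=(e_\psi)_{\psi\in\Delta}$ of nonzero elements in the
one-dimensional quotients $U_\psi/U_{\psi+}$ of the affine root groups. The affine pinnings form a torsor
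under $(\bar k^\times)^\Delta$. Let $m_\psi$ be the marks of the affine diagram, and put
$\delta(t)=\prod_\psi t_\psi^{m_\psi}$. There is an exact sequence
\begin{equation}\label{eq:delta}
1\to\ms Z(\bar k)\to\ms T(\bar k)\to(\bar k^\times)^\Delta\xrightarrow{\ \delta\ }\bar k^\times\to1 ,
\end{equation}
where the torus $\ms Z$ is the reductive quotient of $Z(G)$. Let $\mc N$ be the stabilizer of $C$ in
$N_G(T)(K_\nr)/T(K_\nr)_{0+}$. It is an extension of $\Omega$ by $\ms T(\bar k)$, and it acts on the affine
pinnings.

\begin{lemma}\label{lem:pin}
There are $F$-stable affine pinnings $\mathbf e_\varpi$ with the following properties.
\begin{enumerate}
\item The stabilizer $A_\varpi$ of $\mathbf e_\varpi$ in $\mc N^F$ is abelian, maps onto $\Omega^\sigma$
and is annihilated by $X_\varpi$.
\item For $c\in k^\times$ we have $\mathbf e_{c\varpi}=t\,\mathbf e_\varpi$, with $t$ fixed by $F$ and
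$\delta(t)=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega_\ad$ be the analogue of $\Omega$ for $G_\ad$. If $\Omega_\ad^\sigma=0$, the stabilizer of any
$F$-stable affine pinning is the image of $Z(G)(K)$, and the lemma follows from Lang's theorem. Assume
$\Omega_\ad^\sigma\neq0$.

We will construct a $\sigma$-stable affine pinning whose stabilizer $A$ in $\mc N$ is abelian and maps
onto $\Omega$, such that $X_\varpi$ annihilates $A^\sigma$. Replacing $\varpi$ by $c\varpi$ will multiply
one component, of mark $1$, by $c$. This suffices. Namely, let $a\in A$ lie over $b$. Then $\Ad(a)\sigma$
fixes the pinning and acts on $A$ as $\sigma$. By Lang's theorem it is conjugate to $F$ under
$\ms T(\bar k)$, and this conjugation affects neither $\delta$ nor the map to $D$.

\emph{The case $L=K$.} We work in the split adjoint group over $\Z[v^{\pm1}]$ and afterwards put
$v=\varpi$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\alpha_0$ the lowest root, and
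$e_0,\dots,e_r$ corresponding Chevalley generators. Put $\mathbf e=ve_0+e_1+\dots+e_r$. A nonzero
$\omega\in\Omega_\ad$ is represented by $g_\omega=\mu(v)^{-1}\dot w$. Here $\mu$ is the fundamental coweight
of a node $j$ of mark $1$, the element $w$ permutes the $\alpha_i$ and sends $\alpha_0$ to $\alpha_j$, and
$\dot w$ is its Tits lift. So $g_\omega$ permutes the summands of $\mathbf e$ up to signs.

By \cite{Kos}, in characteristic zero $\mathbf e$ is regular semisimple, and some invariant polynomial
takes the value $\prod x_i^{m_i}$ at $\sum x_ie_i$. Therefore, if all the signs are $+1$ except perhaps
one at a node of mark $1$, then that one is $+1$ too. In particular $g_\omega$ fixes $\mathbf e$ after
multiplication by an element of $T_\ad(\Z)$. The elements so obtained lie in the torus that centralizes
$\mathbf e$, so their commutators in $G_\SC$ are trivial. These identities persist after specialization.
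Thus $A$ is abelian and maps onto $\Omega$.

If $\Omega_\ad^\sigma$ is cyclic, generated by $\omega$, choose the sign of $e_0$ so that
$\dot we_0=e_j$. Then $e_0$ is fixed by $\sigma$. When $w\alpha_i=\alpha_{i'}$ with $i,i'\neq0$, we have
$\dot we_i=e_{i'}$ \cite[9.3.5]{Spr}. So $g_\omega$ itself fixes $\mathbf e$. If $\Omega_\ad^\sigma$ is not
cyclic, then $G^*$ is split of type $D_n$ with $n$ even. The diagram involution fixes $e_0$ and exchanges
two generators of $\Omega_\ad$, so one choice of $e_0$ works for both. In either case $A^\sigma$ is
generated by $Z(G)(K)$ and elements $\mu(\varpi)^{-1}\dot w$ with $\mu\in X_*(T)^\sigma$ and
$\dot w\in G^*_\SC(K)$. These are annihilated by $X_\varpi$.

\emph{The case $L\neq K$.} Now $\Omega_\ad$ has order two. Its generator is represented by
$g=t_\varpi^{-1}\dot w$, where $\dot w$ is a Tits lift in the split subgroup $Sp_{2n}$ or
$\mr{Spin}_{2n+1}$ of $G^*_\SC$. This element exchanges the affine node $\psi_0$ with a node $\psi_j$, and
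it permutes the standard generators at the other nodes. We put $e_{\psi_0}=ge_{\psi_j}$. It remains to
check that $g^2$ is central.

For the unitary group, $g$ is
$\left(\begin{smallmatrix}0&\varpi^{-1}\\-\bar\varpi&0\end{smallmatrix}\right)$ on one hyperbolic plane and
the identity on its complement. So $g^2=1$.

For the orthogonal group of $K^n\oplus K^n\oplus L$, the element $t_\varpi$ is the similitude
$(-\varpi^2,1,\varpi)$. The element $w$ exchanges the first two summands, and conjugates $L$ exactly when
$n$ is odd. Hence, modulo scalars,
\[
t_\varpi\,w(t_\varpi)=\big(1,1,(-1)^{n+1}\big).
\]
The positive coroots of $B_n$ that $w$ makes negative add up to $(n+1,\dots,n+1)$. So
$\dot w^2=((-1)^{n+1},(-1)^{n+1},1)$, and $g^2=(t_\varpi\,w(t_\varpi))^{-1}\dot w^2$ is a scalar.
\end{proof}

\section{Fibres on the $p$-adic side}\label{sec:padic}

Fix $d\in\mc D$, and let $X_{\varpi,d}$ be the stabilizer of its $\tW$-orbit in $X_\varpi$. A character
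which fixes this orbit is trivial on $Z(G)(K)_0$, so it lies in $X_\Wr X^\circ$. By \eqref{eq:split}, the
stabilizer of the orbit in $X$ is $X_\Wr\times X_{\varpi,d}$. For $\chi\in X_{\varpi,d}$ choose $w\in\tW$
with $w\chi d=d$, and let $\omega_\chi\in\Omega^\sigma/\Omega_d$ be the image of $w$.

We say that an element of $\Irr_d$ or $\Phi_d$ has \emph{type $\varpi$} if its stabilizer in $X$ is
$\Omega_d^\perp\times X_{\varpi,d}$, the commutator pairing is trivial on each of the two factors, and
\[
\langle\nu,\chi\rangle=\nu(\omega_\chi)\qquad(\nu\in\Omega_d^\perp,\ \chi\in X_{\varpi,d}).
\]
This property depends only on the $X_\Wr$-orbit. We call $\Irr_d$ or $\Phi_d$ \emph{equidistributed} if it
consists of $n_d$ orbits under $X_\Wr$, and one can assign to each class of uniformizers $\varpi$ an orbit
of type $\varpi$, in such a way that all orbits are used equally often.

We need two facts about a connected reductive $k$-group $\ms G$. First, irreducible representations of
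$\ms G(k)$ are multiplicity free on $\ms G_\SC(k)$, see \cite{Lus} and \cite[Theorem 1.7.15]{GeMa}.

The second is the condition $A(\infty)$ of Cabanes and Sp\"ath, whose proof was completed in \cite{Spa}.
Let $\ms G$ be simple and simply connected. Then the $\ms G_\ad(k)$-orbits in $\Irr(\ms G(k))$ have a set of
representatives that is stable under graph and field automorphisms, and each representative extends to the
semidirect product with its stabilizer in that group of automorphisms.

The pinned $k$-automorphisms of a Weil restriction act as graph and field automorphisms. Tensor powers
extend to wreath products. So for any pinned $\ms G$, each $\ms G_\ad(k)$-orbit in $\Irr(\ms G_\SC(k))$ has a
\emph{good} member $\tau_0$: the group $\mc E_0$ of pinned $k$-automorphisms that preserve the orbit fixes
$\tau_0$, and $\tau_0$ extends to $\ms G_\SC(k)\rtimes\mc E_0$.

\begin{prop}\label{prop:padic}
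$\Irr_d$ is equidistributed.
\end{prop}
\begin{proof}
Take $x\in\overline C$ and $Y\subset W_xb\sigma$. Write $\ms G=\ms G_x$ and $Q=\ms G_\SC(k)$. The affine
pinning $\mathbf e_\varpi$ restricts to a pinning of $\ms G$. Let $A_x$ be the stabilizer of $x$ in
$A_\varpi$. It acts on $\ms G$ by pinned automorphisms, and
\[
G(K)_x/G(K)_{x,0+}=\ms G(k)A_x,\qquad \ms G(k)\cap A_x=\ms Z(k).
\]

The constituents on $Q$ of the members of $\mc O_d$ form one $\ms G_\ad(k)$-orbit. Let $(\tau_0,V_0)$ be a
good member, and let $A_0\subset A_x$ be the stabilizer of this orbit. The extension of $\tau_0$ gives a
representation $\alpha$ of $A_0$ on $V_0$. Multiplicity one, applied to a regular embedding of $\ms G$,
shows that exactly one $\tau\in\mc O_d$ contains $\tau_0$, and contains it once. The characters in $X$ are
trivial on $Q$. Therefore
\begin{equation}\label{eq:good}
a\mc O_d=\chi^{-1}\mc O_d\ \Longrightarrow\ a\in A_0\text{ and }a\tau\cong\chi^{-1}\tau
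\qquad(a\in A_x,\ \chi\in X).
\end{equation}
In particular the stabilizer of $\tau$ in $A_x$ is the preimage $A_d$ of $\Omega_d$.

For $a\in A_d$, normalize the intertwining operator on $\tau$ so that it restricts to $\alpha(a)$ on $V_0$.
These operators form a representation of $A_d$. Multiply it by a character $\mu$ of $A_d$ which extends
the central character of $\tau$ on $\ms Z(k)$. We obtain an extension $\tau_\mu$ of $\tau$ to $\ms G(k)A_d$.
Its induction $\tilde\tau$ to $\ms G(k)A_x$ is irreducible. As $\mu$ varies we get all elements of
$\Irr_d$ that contain $\tau$. They form one $X_\Wr$-orbit, with stabilizer $\Omega_d^\perp$.

We show that this orbit has type $\varpi$. Let $\chi\in X_{\varpi,d}$, and let $a\in A_x$ lie over
$\omega_\chi$. By \eqref{eq:good}, $a\tau_\mu$ and $\chi^{-1}\tau_\mu$ extend the same representation of
$\ms G(k)$. In both, $A_d$ acts on the $\tau_0$-isotypic part by $\alpha\otimes\mu$, because $A_0$ is
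abelian and $\chi$ is trivial on it. So they are isomorphic, and $\chi$ fixes $\tilde\tau$.

The space $\mr{Hom}_Q(V_0,\tilde\tau)$ is a representation of $A_0$, isomorphic to
$\mr{ind}_{A_d}^{A_0}\mu$ and hence multiplicity free. The $T_\chi$ with $\chi\in X_{\varpi,d}$ act on it by
$A_0$-endomorphisms. So their commutators, which are scalars, are trivial.

Finally, $\tilde\tau|_{\ms G(k)}$ is the direct sum of the $a'\tau$ with $a'\in A_x/A_d$. For
$\nu\in\Omega_d^\perp$ we may let $T_\nu$ act on $a'\tau$ by $\nu(a')$. These operators commute with each
other. The operator $T_\chi$ maps the summand $\tau$ to $\chi^{-1}\tau=a\tau$. Hence
$\langle\nu,\chi\rangle=\nu(a)=\nu(\omega_\chi)$.

It remains to vary $\varpi$. The $F$-fixed points of $(\bar k^\times)^\Delta$ map onto the $k$-points of the
maximal torus of $\ms G_\ad$, so they act transitively on $\mc O_d$. By \eqref{eq:delta} and Lang's theorem,
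this action factors through $\delta$ and gives a transitive action of $k^\times$. If
$\mathbf e_{c\varpi}=t\,\mathbf e_\varpi$, then $t\tau_0$ is good for $\mathbf e_{c\varpi}$. So the argument
above assigns to $c\varpi$ the orbit that lies over $c\cdot\tau$. Every member of $\mc O_d$ occurs equally
often. Each is fixed by $\Omega_d$, so the $n_d$ members give distinct orbits.
\end{proof}

\section{Fibres on the Galois side}\label{sec:Galois}

Choose $\Frob\in W_L$ corresponding to $\varpi$, and a topological generator $\iota$ of $I/P$. For
$\chi\in X_\varpi$, the Langlands correspondence for tori gives
\begin{equation}\label{eq:chiF}
\mu(\chi(\Frob))=1\quad\text{for all $\mu\in X^*(\hT)^\sigma$ if $L=K$, and for $\mu=\mu_0$ if $L\neq K$.}
\end{equation}
We keep the notations $s$, $\hH$ and $f$ from Section \ref{sec:basic}. The next lemma lets
$X_{\varpi,d}$ act on the parameters for $H$ by pinned automorphisms alone, without any translation.

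\begin{lemma}\label{lem:commute}
One can choose $f$, cocycles $\chi_i$ that generate $X_{\varpi,d}$, and commuting elements $n_i\in\hG$ that
preserve $\hH$ and its pinning, such that
\[
n_i(\chi_is)n_i^{-1}=s\qquad\text{and}\qquad n_i\,\chi_i(\Frob)f\,n_i^{-1}=f .
\]
\end{lemma}
\begin{proof}
\emph{The cyclic case.} Let $\chi\neq1$ generate $X_{\varpi,d}$. Choose $n$ which satisfies the first
equation and preserves the pinning. Then
\[
t=n\,\chi(\Frob)f\,n^{-1}f^{-1}
\]
lies in $\hH$ and preserves the pinning, so $t\in Z(\hH)$. By changing $n$ and $f$ within their
$Z(\hH)$-cosets we can change $t$ by any element of $[n,Z(\hH)]\,[f,Z(\hH)]$. It therefore suffices to
show that $\omega(t)=1$ for every $\omega\in\Omega_H$ that is fixed by $n$ and $f$.

Let $\mu\in X^*(\hT^I)$ be the unique minimal dominant weight of $\hH$ that restricts to $\omega$. It is
fixed by $n$ and $f$. After conjugating everything by an $I$-fixed representative of an element of $W_0$,
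we may assume that $\mu$ is dominant for $\hG^I$. Write $f=m\,\Frob$. Then $\Frob(\mu)$ is dominant and
conjugate to $\mu$, so both $\Frob$ and $m$ fix $\mu$. Let $\hM\subset\hG$ be the standard Levi subgroup
generated by the $I$-orbits of simple roots whose coroot sum is orthogonal to $\mu$. It contains $m$ and $n$.

The weight $\mu$ extends to a $\Frob$-invariant character $\tilde\mu$ of $\hM$. This is clear if $L=K$. If
$L\neq K$, then $\Frob$ acts trivially on $\hG$ and $\iota$ acts by an involution $\theta$. Take any
extension of $\mu$ to $\hT$, and add multiples of $(1-\theta)\xi$, for lifts $\xi$ of fundamental weights,
until it is orthogonal to the coroots of $\hM$. Now
\[
\omega(t)=\tilde\mu\big(n\,\chi(\Frob)\,m\,\Frob(n)^{-1}m^{-1}\big)=\tilde\mu(\chi(\Frob)).
\]
If $L=K$, this is $1$ by \eqref{eq:chiF}. If $L\neq K$, then $\chi(\Frob)\in\hZ$. When $\hZ$ is cyclic,
$\mu_0$ is faithful on it, so \eqref{eq:chiF} gives $\chi(\Frob)=1$.

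There remains the case $L\neq K$ and $\hG_\SC=\mr{Spin}_{4l}$. Changing $\chi$ by a coboundary, we may
take $n\in\hG_\SC$. Put $z=\chi(\iota)$ and $s(\iota)=a\theta$, so that
$z=n^{-1}a\,\theta(n)a^{-1}\in\hZ$. Applying the characters $\tilde\mu$ and $\tilde\mu\circ\theta$ of $\hM$,
we find
\begin{equation}\label{eq:spin}
\tilde\mu(z)=\tilde\mu(\theta n)/\tilde\mu(n),\qquad\tilde\mu(z\,\theta z)=1 .
\end{equation}
Since $\chi$ is ramified, $z$ is not fixed by $\theta$, and $z\,\theta z$ generates the kernel of
$\mr{Spin}_{4l}\to SO_{4l}$. So the restriction of $\tilde\mu$ to $\hT\cap\hG_\SC$ is a weight of $SO_{4l}$.
By adding a multiple of $(1-\theta)\xi$, for a half-spin weight $\xi$, we make its last coordinate zero. The
new $\tilde\mu$ is still a character of $\hM$ extending $\mu$, and it is $\theta$-invariant on
$\hM\cap\hG_\SC$. By \eqref{eq:spin} it is trivial on $\hZ$. Hence $\omega(t)=1$.

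\emph{The non-cyclic case.} The group $X_\varpi$ embeds in $H^1(I/P,\hZ)^\Frob$. So now $p\neq2$, the group
$G^*$ is split, $\hG_\SC=\mr{Spin}(V)$ with $4\mid\dim V$, and $X_{\varpi,d}\cong\hZ$. Its elements are
homomorphisms that are trivial on $\Frob$. Let $\bar s\in SO(V)$ have the same image as $s(\iota)$ in
$\hG_\ad$, and let $V_a$ denote its eigenspaces.

The element $s(\iota)$ is conjugate to all its multiples by $\hZ$. Therefore $\dim V_a=\dim V_{-a}$ for all
$a$, and $V_1\neq0$. Write $V=V_1\oplus V_{-1}\oplus V'$. As $\dim V_{-1}$ is even, $\dim V'$ is divisible
by $4$, and so $\dim V_{\sqrt{-1}}$ is even. The centralizer of $\bar s$ in $O(V')$ is a product of general
linear groups. Let $\hH'$ be its preimage in $\mr{Spin}(V')$, a Levi subgroup.

Let $\Frob\,\iota\,\Frob^{-1}=\iota^r$. There are elements of $O(V')$ that conjugate $\bar s|_{V'}$ to its
negative and to its $r$-th power. They have determinant $1$. To see this, take a maximal isotropic subspace
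that is the sum of $V_{\sqrt{-1}}$ and of spaces $V_a\oplus V_{-a}$. It meets its image in even
codimension. Choose lifts $n',f'\in\mr{Spin}(V')$ of such elements which preserve a pinning of $\hH'$. Their
commutator lies in $Z(\hH')$. As in the cyclic case, every character of $Z(\hH')$ fixed by both extends to a
character of a Levi subgroup that contains both. So we can arrange that $n'$ and $f'$ commute.

Identify $V_1$ and $V_{-1}$ isometrically, and give their special orthogonal groups the same pinning. Let
$v_+\in V_1$ be a unit vector whose reflection preserves this pinning, and let $v_-\in V_{-1}$ be its copy.
Put $n_1=v_+v_-$ in the Clifford algebra. Let $n_2$ be the product of $n'$ with a lift of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in SO(V_1\oplus V_{-1})$. Then
$n_2n_1n_2^{-1}=-v_-v_+=n_1$, and $f'$ commutes with $n_1$ and $n_2$. The commutators of $n_1$ and $n_2$
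with $s(\iota)$ generate $\hZ$, and they define $\chi_1$ and $\chi_2$. Finally, $f'$ conjugates $s(\iota)$
to a central multiple of $s(\iota)^r$. So the product of $f'\,\Frob$ with a suitable monomial in $n_1,n_2$
can serve as $f$. All pinnings of $\hH$ are conjugate, so our choice of pinning was harmless.
\end{proof}

Put $e=[L:K]$, and let $s_0\in Z(\hH)$ be the $\hG$-component of $s(\iota^e)$.

\begin{lemma}\label{lem:gen}
Evaluation at $s_0$ is a faithful character of the torsion subgroup of $\ker(\Omega_H\to\Omega)$.
\end{lemma}
\begin{proof}
We use Kac coordinates \cite[\S\S 2--3]{Ree}. After conjugation, $s(\iota)$ acts on $\hG_\ad$ as the product
of $\exp(2\pi i\xi)$ with the pinned action of $\iota$. Here $\xi$ lies in the closure of an alcove with
simple affine roots $\beta_0,\dots,\beta_r$. Their constant terms lie in $\frac1e\Z$, and
$\sum m_i\beta_i=1/e$ for certain positive integers $m_i$. Their gradients generate $X^*(\hT_\ad^I)$,
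subject only to the corresponding linear relation. The $\beta_i$ that vanish at $\xi$ give the simple roots
of $\hH$.

Thus $\ker(\Omega_H\to\Omega)$ is generated by the other $\beta_i$, subject to one relation. Let $m$ be the
greatest common divisor of their coefficients $m_i$. The torsion subgroup is cyclic of order $m$, generated
by the gradient of $\sum(m_i/m)\beta_i$, with the sum over these indices. This affine function takes the value
$1/em$ at $\xi$. Since $s_0$ maps to $\exp(2\pi ie\xi)$, the generator takes the value $\exp(2\pi i/m)$ at
$s_0$.
\end{proof}

\begin{prop}\label{prop:Galois}
$\Phi_d$ is equidistributed.
\end{prop}
\begin{proof}
Choose $f$, $\chi_i$ and $n_i$ as in Lemma \ref{lem:commute}. We first show that the bundle $V_d$ from
Corollary \ref{cor:unip} has type $\varpi$.

The element $n_i$ induces an automorphism $\epsilon_i\in\mc E$. By Lemma \ref{lem:commute}, the map
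$\lambda\mapsto n_i(\chi_i\lambda)n_i^{-1}$ acts on $\mc Y$ as $\epsilon_i$. If $w_i\in W_0$ is the image of
$n_i$, then $w_i\chi_i$ acts on $\mc D_H$ as $\epsilon_i$. As $\chi_i$ fixes the orbit of $d$, there is an
element $\gamma_i=\omega_i\epsilon_i\in\Gamma_d$, and $\omega_i$ maps to $\omega_{\chi_i}$. The map
$U_{\gamma_i}$ preserves $V_d$, so $\chi_i$ fixes $V_d\in\Phi_d$. With \eqref{eq:count}, the stabilizer is
$\Omega_d^\perp\times X_{\varpi,d}$.

On the $\hG$-bundle induced from $V_d$ we can define $\Theta_{\chi_i}$ by $n_i\Theta_{\chi_i}=U_{\gamma_i}$.
The $n_i$ commute with each other and with all maps $\Theta$. So commutators may be computed with the
$U_{\gamma_i}$ instead. These commute on $V_d$ by Corollary \ref{cor:unip}.(2), since the $\epsilon_i$ do.
An element $\nu\in\Omega_d^\perp$ acts as translation by some $z\in Z(\hG)^I\cap\Omega_{H,d}^\perp$. The maps
$\Theta_z$ commute with each other, and \eqref{eq:gmap} gives
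$\langle\nu,\chi_i\rangle=\omega_i(z)=\nu(\omega_{\chi_i})$. Hence $V_d$ has type $\varpi$.

For $j\in\Z$, let $\alpha_j$ be the automorphism of $W_K/P$ which is the identity on $I/P$ and sends $\Frob$
to $\iota^{ej}\Frob$. It does not change the action on $\hG$. Composition with $\alpha_j$ therefore permutes
the enhanced parameters and the characters, and it transports stabilizers and pairings. It sends $V_d$ to
$s_0^jV_d$. It fixes $X_\Wr$ pointwise and does not change restrictions to $I$. It sends $X_\varpi$ to
$X_{c^j\varpi}$, for a generator $c$ of $k^\times$. So $s_0^jV_d$ has type $c^j\varpi$.

By Corollary \ref{cor:unip}.(1), the $X_\Wr$-orbits in $\Phi_d$ form a torsor under the dual of
$\ker(\Omega_{H,d}\to\Omega)$. By Lemma \ref{lem:gen}, $s_0$ generates this dual group. Its order $n_d$
divides $q-1$ by Proposition \ref{prop:padic}. So we may assign the orbit of $s_0^jV_d$ to $c^j\varpi$, and
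every orbit is used equally often.
\end{proof}

\section{Proof of main theorem for basic groups}\label{sec:proofbasic}

We claim that the $X_\Wr$-orbits in $\Irr_d$ and in $\Phi_d$ can be matched so that stabilizers in $X$ and
commutator pairings agree. We also claim that each of these orbits is preserved by every $\chi\in X$ that
fixes the $\tW$-orbit of $d$.

For ordinary $G$ this follows from Propositions \ref{prop:padic} and \ref{prop:Galois}. Indeed, the type
determines the stabilizer and the pairing. On either side, the number of orbits with a given stabilizer and
pairing is $n_d/(q-1)$ times the number of classes $\varpi$ that produce them.

Suppose that $G$ is not ordinary. Then either $\hZ^I=1$, or $p=2$ and $G^*$ is ramified of type
${}^2A_{2n-1}$ or ${}^2D_n$, with $|\hZ^I|=2$. In both cases $H^1(I/P,\hZ^P)=0$. So only weakly unramified
characters can fix the orbit of $d$. The stabilizers have order at most two, and the pairings are trivial.

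In the first case $G(K)_x=Z(G)(K)\,G(K)_{x,0}$. In the second case the marks are $1$ or $2$ and $p=2$, so
$\ms G_x$ has connected centre and $\mc O_d$ has one element. Moreover $Z(G)(K)\,G(K)_{x,0}$ has index at
most two in $G(K)_x$. In both cases every $\tau\in\mc O_d$ is fixed by $\Omega_d$ and extends to its
stabilizer. So $\Irr_d$ consists of $n_d$ orbits with stabilizer $\Omega_d^\perp$, as in \eqref{eq:count}.
This proves the claims.

Choose one $d$ in each $X\times\tW$-orbit in $\mc D$. All elements of $\Irr_d$ and $\Phi_d$ have the same
central character on $Z(G)(K)_0$, namely the one given by $s$. The group $X_\Wr$ surjects onto the
characters of $Z(G)(K)/Z(G)(K)_0$. So in each pair of matched orbits we can pick base points with the same
central character. Match the base points and extend $X$-equivariantly. This proves Theorem
\ref{thm:basic}. \qed

\section{Proof of main theorem for reductive groups}\label{sec:red}

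Let $G$ be any connected reductive $K$-group. Let $\tilde G$ be the standard cover of $G_\ad$, with centre
$\tilde Z$, and put $\tilde D=\tilde G/G_\SC$. Define
\[
G_1=G\times_{G_\ad}\tilde G,\qquad D_1=G_1/G_\SC,\qquad G^+=\tilde G\times D_1 .
\]
Then $G_1=\tilde G\times_{\tilde D}D_1$. Since $H^1(K,\tilde Z)$ and $H^1(K,G_\SC)$ vanish, there are exact
sequences
\[
1\to\tilde Z(K)\to G_1(K)\to G(K)\to1,\qquad 1\to G_1(K)\to G^+(K)\to\tilde D(K)\to1 .
\]

The group $\tilde G$ is a product of Weil restrictions of basic groups. For a finite separable extension
$K'/K$, the group $P\cap W_{K'}$ is the wild inertia group of $K'$. So Shapiro's lemma preserves depth zero.
It also preserves enhancements and cuspidality \cite[Lemma A.4]{FOS}, and by \eqref{eq:pair} the pairings.
Theorem \ref{thm:basic} and the correspondence for tori thus give a bijection for $G^+$ with the properties
(1)--(3) of Theorem \ref{thm:A}.

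Put $X'=X(\tilde D)\subset X(G^+)$, so that $X(G^+)/X'=X(D_1)=X(G_1)$.

\begin{lemma}\label{lem:lift}
Every element of $\Irr_0(G_1)_\cusp$ occurs in the restriction of an element of $\Irr_0(G^+)_\cusp$, which is
unique up to $X'$. Every depth-zero parameter for $G_1$ lifts to a depth-zero parameter for $G^+$, which is
unique up to $X'$. A character of $\tilde D(K)$ that carries one such lift to another lies in $X'$.
\end{lemma}
\begin{proof}
The Kottwitz homomorphism of $G_1$ factors through that of $D_1$. So $G_1(K)\cap G^+(K)_{x,0+}$ is a normal
pro-$p$ subgroup of $G_1(K)_{x,0}$, and it equals $G_1(K)_{x,0+}$. Thus $G_1(K)_x/G_1(K)_{x,0+}$ embeds in
its analogue for $G^+$, and representations can be lifted.

Two lifts differ by a character $\chi$ of $\tilde D(K)$. If both have depth zero, Mackey's formula shows that
$\chi$ is trivial on $S(K)_{0+}$, for a maximally unramified maximal torus $S$ of $\tilde G$. That group maps
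onto $\tilde D(K)_{0+}$, because $S\to\tilde D$ has a section over $K_\nr$. So $\chi\in X'$.

On the dual side $\hG_1$ is the quotient of $\hG^+$ by the dual torus of $\tilde D$. The group $\hG_\ad^P$ is
connected, so it is the image of $\hG_\SC^P$. Hence $\hG_1^P=\hG_\SC^P\hat D_1^P$, and $(\hG^+)^P\to\hG_1^P$
is surjective. Its kernel is a torus, since $\tilde D$ is induced. By \eqref{eq:H2}, depth-zero parameters
can be lifted.

If two depth-zero lifts differ by $\chi$, then $\chi|_P$ is the coboundary of an element of the dual group of
$\tilde G$. That element maps into $\hG_\ad^P$, so we may take it central. Thus $\chi\in X'$.
\end{proof}

Let $\pi^+$ correspond to $(\lambda^+,\rho^+)$. Let $B\subset X(G^+)$ be their common stabilizer, with its
pairing. Put $B'=B\cap X'$, and let $R$ be the radical of the pairing on $B'$. We apply Clifford theory as
in \cite[Chapter 2]{HiSa}. The endomorphism algebra of $\pi^+|_{G_1(K)}$ has the basis
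$(T_\chi)_{\chi\in B'}$, and its centre is spanned by the $T_\chi$ with $\chi\in R$. Therefore:
\begin{enumerate}
\item[(a)] The length is $\ell=(|B'|\,|R|)^{1/2}$.
\item[(b)] The isomorphism classes of constituents form a torsor under $\Irr(R)$. The group $B$ acts on them
through the homomorphism $B\to\Irr(R)$ given by the pairing.
\item[(c)] The stabilizer of a constituent in $X(G_1)$ is the image of the orthogonal complement $B'^\perp$.
Its commutator pairing is induced by that of $B$.
\end{enumerate}
For (c), note that $R^\perp=B'B'^\perp$. For $\chi\in B'^\perp$ the operator $T_\chi$ commutes with the
endomorphism algebra, so it preserves every irreducible summand.

On the Galois side, push the bundle $(\lambda^+,\rho^+)$ forward to the parameters for $G_1$. If $\lambda_1$
is the image of $\lambda^+$, the result is $\mr{ind}_{\mc A_{\lambda^+}}^{\mc A_{\lambda_1}}\rho^+$. Its
endomorphism algebra has the basis $(\Theta_\chi)_{\chi\in B'}$. So (a), (b) and (c) hold for its
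constituents too. The group $Z_{\hG_\SC}(\lambda(W_K))^\circ$ is the same for $\lambda^+$ and $\lambda_1$, so
cuspidality is preserved in both directions. By Lemma \ref{lem:lift}, each element of $\Phi_0(G_1)_\cusp$
arises from exactly one $X'$-orbit in $\Phi_0(G^+)_\cusp$.

For one $\pi^+$ in each $X(G^+)$-orbit, choose a $B$-equivariant bijection between the two sets of
constituents. Extend $X(G_1)$-equivariantly. This is a bijection for $G_1$ with property (1). It has
property (2), because $G^+$ has connected centre, and the central character of $\lambda_1$ is by definition
the restriction of that of $\lambda^+$.

The depth-zero representations of $G(K)$ are those of $G_1(K)$ that are trivial on $\tilde Z(K)$. On the
other side, $\hG_1/\hG$ is dual to the induced torus $\tilde Z$. So its fixed points under $W_K$ or $P$ lift
to fixed points in $Z(\hG_1)$. It follows that $\Phi_0(G)_\cusp$ is the subset of $\Phi_0(G_1)_\cusp$ where
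the central character is trivial on $\tilde Z(K)$, with the same groups $\mc A_\lambda$. The bijection for
$G_1$ therefore restricts to one for $G$, with properties (1) and (2).

Property (3) passes from $G^+$ to $G_1$ and $G$. Indeed, Deligne--Lusztig characters and the correspondence
for tori are compatible with pullback along $G_1\to G^+$ and $G_1\to G$. In the situation of (4), both
parameters are unramified. They have the same image in $\hG_\ad\rtimes W_K$ by Theorem \ref{thm:unip}.(3), so
they differ by a weakly unramified twist.

For (5), use one bijection for $\tilde G$ throughout. A homomorphism $G'\to G$ over $G_\ad$ induces a map
$D_1'\to D_1$. If $\pi$ occurs in $\tilde\pi\otimes\xi$, then $\pi'$ occurs in the tensor product of
$\tilde\pi$ with the pullback of $\xi$. So (5) follows from functoriality for tori. This proves Theorem
\ref{thm:A}. \qed

\section{The Hiraga--Ichino--Ikeda conjecture}\label{sec:HII}

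\begin{lemma}\label{lem:HII}
Let $G$ be basic. Then \eqref{eq:HII} holds for all $\pi\in\Irr_d$ and $(\lambda,\rho)\in\Phi_d$.
\end{lemma}
\begin{proof}
We compare with $\pi_d$ and $(\lambda_H,\rho)$, which satisfy \eqref{eq:HII} by Corollary
\ref{cor:unip}.(3). Since $s$ is elliptic, $\Lambda=X_*(Z(G)_s)$ has finite index $i$ in $X_*(Z(H)_s)$. In
both split tori the maximal compact subgroup has the same volume $v$. The representation $\pi$ is induced
from an extension of some $\tau\in\mc O_d$ to the preimage of $\Omega_d$. Similarly, $\pi_d$ is induced from
an extension of $u$. Hence
\[
\fdeg\pi=\frac{v\,\tau(1)}{\vol(G(K)_{x,0})\,[\Omega_d:\Lambda]},\qquad
\fdeg\pi_d=\frac{i\,v\,u(1)}{\vol(H_\beta(K)_{J,0})\,[\Omega_{H,d}:\Lambda]} .
\]
We have $[\Omega_{H,d}:\Lambda]=n_d[\Omega_d:\Lambda]$. The groups $\ms G_x$ and $\ms H_J$ have the same rank,
so the $p$-parts of their orders have quotient $q^{(\dim\ms G_x-\dim\ms H_J)/2}$. Now \eqref{eq:vol} and
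\eqref{eq:degtau} give
\[
\fdeg\pi=i^{-1}q^{a/2}\fdeg\pi_d,\qquad a=\dim G-\dim H+\mr{sw}(\hg).
\]

The representation of $W_K\times SL_2(\C)$ on $\hg/\mr{Lie}\,\hH$ is self-dual and has no $I$-fixed vectors.
As $\lambda$ has depth zero, its Swan conductor is $\mr{sw}(\hg)$. So its L-function is $1$ and its Artin
conductor is $a$. Therefore $|\gamma(\lambda)|=q^{a/2}|\gamma(\lambda_H)|$.

Finally, $S^\sharp_\lambda$ and $S^\sharp_{\lambda_H}$ are the joint kernels on $S_\lambda$ of the characters
in $\Lambda$ and in $X_*(Z(H)_s)$. So $|S^\sharp_\lambda|=i\,|S^\sharp_{\lambda_H}|$. Both sides of
\eqref{eq:HII} have been multiplied by $i^{-1}q^{a/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The formula is preserved by products and by Weil restriction \cite[Proposition A.7]{FOS}, so it holds for
$\tilde G$. We use it in the form of Lemma \ref{lem:deg}.(1). In that form it is unaffected by a torus factor,
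so it holds for $G^+$.

Let $\ell$ be as in (a) of Section \ref{sec:red}. By Lemma \ref{lem:deg}.(2), a constituent $\pi_1$ of
$\pi^+$ has $\deg\pi_1=\ell^{-1}\deg\pi^+$. The $\ell$ constituents $\rho_1$ of the induction of $\rho^+$ all
have the same dimension, so
\[
\dim\rho_1=\ell^{-1}[\mc A_{\lambda_1}:\mc A_{\lambda^+}]\dim\rho^+ .
\]
Thus $\deg(\lambda_1,\rho_1)=\ell^{-1}\deg(\lambda^+,\rho^+)$, and the formula holds for $G_1$. Passing from
$G_1$ to $G$ changes neither degree.
\end{proof}

\section{Supercuspidal representations of positive depth}\label{sec:depth}

We assume the hypotheses of Theorem \ref{thm:C}. The reduction to depth zero below follows the pattern of
\cite{Kal1,Kal2,Mis1}. It carries the formal degree formula along.

Let $M$ be a tame twisted Levi subgroup of $G$ with $Z(M)/Z(G)$ anisotropic. Let $\xi\in H^1(W_K,Z(\hM))$,
viewed as a character of $M(K)$, be such that $\xi(P)$ has centralizer $\hM$ in $\hG$. Up to a depth-zero
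character, $\xi$ is a product of generic characters of a twisted Levi sequence from $M$ to $G$
\cite[Proposition 3.6.7]{Kal1}. So each $\pi_0\in\Irr_0(M)_\cusp$ gives a supercuspidal representation
$\pi(M,\pi_0\otimes\xi)$ of $G(K)$ \cite{Yu,Fin2}. Its central character is that of $\pi_0\otimes\xi$,
restricted to $Z(G)(K)$. We use two known results.
\begin{itemize}
\item Every irreducible supercuspidal representation arises in this way \cite[Theorem 8.1]{Fin1}. Two of them
are isomorphic if and only if the pairs $(M,\pi_0\otimes\xi)$ are conjugate under $G(K)$, see
\cite[Theorems 6.6 and 6.7]{HaMu} and \cite[\S\S 3.5--3.6]{Kal1}. Here one uses depth-zero twists to make the
characters in a Yu datum trivial on the simply connected covers.
\item For a root $\alpha$ of $\hG$ outside $\hM$, let $r_\alpha$ be the depth of $\alpha\circ\xi|_P$. By
\cite[Theorem A]{Sch}, applied to $G$ and to $M$,
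\begin{equation}\label{eq:Sch}
\fdeg\pi(M,\pi_0\otimes\xi)=q^{a/2}\fdeg\pi_0,\qquad a=\sum\nolimits_\alpha(1+r_\alpha).
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By the assumption on $p$, the restriction to $P$ of an L-parameter is conjugate to a homomorphism
$\phi:P\to\hT$, and its centralizer $\hM$ is a Levi subgroup \cite[Lemma 5.2.2]{Kal1}. We fix one $\phi$ in
each $W_K$-stable $\hG$-conjugacy class, with $\hM$ standard. We compare the parameters with
$\lambda|_P=\phi$ and the representations for which $\xi|_P$ is conjugate to $\phi$.

\emph{Parameters.} For $w\in W_K$, let $y_w$ be the Weyl group element such that $y_ww$ fixes $\phi$ and the
set of simple roots of $\hM$. Its Tits lift gives an element $\dot y_ww\in\hG_\SC\rtimes W_K$ that preserves
the pinning of $\hM$. This defines a quasi-split group $M^*$. Let $\hM'$ be the preimage of $\hM$ in
$\hG_\SC$. The $2$-cocycle of the Tits lifts is a product of elements $\alpha^\vee(-1)$ over a
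$W(\hM)$-stable set of roots, so it takes values in $Z(\hM')^\circ$. By \eqref{eq:H2} we can correct the lifts
within this torus, and we obtain an L-embedding $j:{}^LM^*\to{}^LG$ which is the identity on $P$.

The $p$-group $\phi(P)$ has $H^2(W_K/P,\phi(P))=0$. So $\phi$ extends to a cocycle $\xi:W_K\to Z(\hM)$, which
we fix. The parameters with $\lambda|_P=\phi$ are the $j\circ(\xi\lambda_0)$, where $\lambda_0$ is a depth-zero
parameter for $M^*$, and $S_\lambda=S_{\lambda_0}$. Neither side has any elements unless
$\mc K=Z(\hM)^{W_K}/Z(\hG)^{W_K}$ is finite, so we assume that it is.

Put $Z'=\mc A_\lambda\cap Z(\hM')$. It is an extension of $\mc K$ by $\hZ$ that does not depend on $\lambda$.
Let $\kappa$ be a character of $Z'$ that extends $\zeta$, and extend it further to $Z(\hM')$. We have
$\mc A_\lambda Z(\hM')=\mc A_{\lambda_0}Z(\hM')$. So the enhancements of $\lambda$ on which $Z'$ acts by
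$\kappa$ correspond to the enhancements of $\lambda_0$ for the inner form of $M^*$ defined by $\kappa$.
Dimensions and cuspidality are preserved.

\emph{Representations.} A minimal Levi subgroup of $M^*$ embeds in the quasi-split form $G^*$
\cite[Lemma 3.2.2]{Kal1}. This realizes $M^*$ as a twisted Levi subgroup of $G^*$. By Kottwitz duality,
$\kappa|_{Z(\hM')^{W_K}}$ defines a class in $H^1(K,M^*/Z(G))$ that maps to the class of $G$. Twisting by it
gives a twisted Levi subgroup $M\subset G$, which is the inner form defined by $\kappa$. Do this for one
$\kappa$.

The pairs consisting of a twisted Levi subgroup and a homomorphism on $P$ in the class of $\phi$ are all
conjugate to $(M,\phi)$ over a separable closure, and the stabilizer of $(M,\phi)$ is $M$. Their
$G(K)$-conjugacy classes are therefore indexed by
\[
\ker\big(H^1(K,M)\to H^1(K,G)\big)=\Irr(\mc K).
\]
The characters $\kappa$ form a torsor under the same group, and both actions change the inner form in the same
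way. So we can label these classes as $M_\kappa$, with $M_\kappa$ the inner form defined by $\kappa$. The
supercuspidal representations that belong to $\phi$ are then the $\pi(M_\kappa,\pi_0\otimes\xi)$, without
repetition.

\emph{The bijection.} We send $\pi(M_\kappa,\pi_0\otimes\xi)$ to $j\circ(\xi\lambda_{\pi_0})$, with the
enhancement that corresponds to $\rho_{\pi_0}$. By Theorem \ref{thm:A} for the groups $M_\kappa$, this is an
$X(G)$-equivariant bijection. It preserves central characters, since $j$ was constructed inside
$\hG_\SC\rtimes W_K$. For trivial $\phi$ we take $j$ to be the identity and $\xi=1$, and we recover Theorem
\ref{thm:A}.

The representation on $\hg/\mr{Lie}\,\hM$ is self-dual, has no $P$-fixed vectors, and has Artin conductor
$\sum_\alpha(1+r_\alpha)=a$. Hence $|\gamma(\lambda)|=q^{a/2}|\gamma(\lambda_0)|$. The groups $G$ and
$M_\kappa$ have the same split centre, so $S_\lambda^\sharp=S^\sharp_{\lambda_0}$. Now \eqref{eq:HII} follows
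from \eqref{eq:Sch} and Theorem \ref{thm:B} for $M_\kappa$.
\end{proof}

\end{document}
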